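\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\W}{\mathfrak W^{s,p}}
\newcommand{\Wo}{\mathring{\mathfrak W}^{s,p}}
\newcommand{\Ho}{\mathring H}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}}

\title[Trace spaces and linear liftings on rough domains]{Trace spaces and linear liftings for nonlocal function spaces with heterogeneous localization on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the boundary values of the nonlocal spaces $\W(\Om)$, whose interaction radius is the distance to the boundary, for all $0<s\le1$ and $1<p<\infty$. For a bounded uniform domain $\Om\subset\R^d$ we identify the trace space by a double integral formula and construct an explicit bounded linear lifting. No condition is placed on the measure or capacity of the boundary. We then determine when geometric assumptions can be dropped altogether: every bounded open set admits a bounded linear lifting if and only if $d=2$, $s=1$, $p=2$ or $sp>d$. The case $s=1$ also yields a bounded linear extension operator for the traces of $W^{1,p}(\R^d)$ on an arbitrary closed set.
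\end{abstract}

\maketitle

\section{Introduction and Main results}

This paper concerns the traces of functions in a space introduced by Du, Mengesha and Tian \cite{DMT}, whose definition we first recall. Let $d\ge2$, $0<s\le1$ and $1<p<\infty$. For a bounded open set $\Om\subset\R^d$, write $\Gamma=\partial\Om$, $\delta(x)=\dist(x,\Gamma)$ and
\[
|u|^p_{\W}=\int_\Om\int_{B_{\delta(x)}(x)}\frac{|u(y)-u(x)|^p}{\delta(x)^{d+sp}}\,dy\,dx,
\qquad \|u\|_{\W}^p=\|u\|_{L^p}^p+|u|_{\W}^p .
\]
The spaces $\W(\Om)$ and $\Wo(\Om)$ are the completions in this norm of $C^{0,1}(\overline\Om)$ and $C^{0,1}_c(\Om)$. The main theorem of \cite{DMT}, which extends \cite{TD}, says that restriction to $\Gamma$ is bounded from $\W(\Om)$ to $W^{s-1/p,p}(\Gamma)$ if $\Om$ is Lipschitz and $sp>1$.

Our goal is to remove both assumptions. On any open set, the space of boundary values is the quotient $\W(\Om)/\Wo(\Om)$, which we call the \emph{trace space}. We ask for a formula for its norm, and for a \emph{bounded linear lifting}, meaning a bounded linear right inverse of the quotient map. Such a lifting exists exactly when there is a bounded projection of $\W(\Om)$ onto $\Wo(\Om)$.

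These spaces were designed to combine nonlocal models with local boundary conditions, so cracked and irregular domains are of natural interest. On Lipschitz domains, the theory has been extended to other localization rates \cite{SD} and to transmission problems, with trace and extension theorems \cite{DHMST}. Finite sets of boundary points are treated in \cite{DS}. Foss \cite{Foss} constructs traces on much rougher sets and obtains Sobolev--Slobodeckij estimates under Ahlfors regularity assumptions. For local spaces, explicit descriptions of traces likewise use Ahlfors regularity \cite{JW,BMP} or lower bounds on Hausdorff content \cite{TV}. For $p=2$ there is an abstract Douglas formula \cite{CFY}, which is made explicit on uniform domains under capacity density or doubling conditions in \cite{KM,CC}.

Our first result needs no condition of this kind. Recall that $\Om$ is \emph{uniform} if any $x,y\in\Om$ are joined by a curve of length at most $C|x-y|$ on which every point $z$ has arclength distance at most $C\delta(z)$ from one of the endpoints. After a translation and a dilation, assume $\overline\Om\subset Q_0=[0,1)^d$.

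Cubes are half-open, $\ell(Q)$ is the side length, and the children $Q'$ of a cube $Q$ are obtained by bisecting its sides. If $Q\cap\Gamma=\emptyset$, put $a_j(Q)=0$ for all $j\geq 0$. Otherwise fix $x_Q\in Q\cap\Gamma$, let $a_0(Q)=1$, let $\mu_{0,Q}$ be the unit mass at $x_Q$, and define
\begin{equation}\label{rec}
\Big(\frac{a_{j+1}(Q)}{1-a_{j+1}(Q)}\Big)^{p-1}=2^{sp-d}\sum_{Q'}a_j(Q')^{p-1},\qquad
\mu_{j+1,Q}=\frac{\sum_{Q'}a_j(Q')^{p-1}\mu_{j,Q'}}{\sum_{Q'}a_j(Q')^{p-1}} .
\end{equation}
By induction, $a_j(Q)$ decreases to a limit $a(Q)\in[0,1)$. If $a(Q)>0$, the mass given by $\mu_{j,Q}$ to each dyadic subcube converges, so $\mu_{j,Q}$ tends weakly to a probability measure $\mu_Q$ on $\Gamma$. If $a(Q)=0$, put $\mu_Q=0$. One may think of $a(Q)^{p-1}$ as the relative dyadic capacity of $\Gamma$ in $Q$, and of $\mu_Q$ as its normalized equilibrium measure. With $\D_k$ the standard dyadic cubes of side $2^{-k}$, set
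\begin{equation}\label{norm}
\begin{split}
\|f\|_\B^p={}&\sum_{Q\in\D_0}a(3Q)^{p-1}\int|f|^p\,d\mu_{3Q}\\
&+\sum_{k\ge0}2^{k(sp-d)}\sum_{Q\in\D_k}a(3Q)^p\iint|f(x)-f(y)|^p\,d\mu_{3Q}(x)\,d\mu_{3Q}(y).
\end{split}
\end{equation}
Let $\B$ be the completion of $C^{0,1}(\Gamma)$ modulo the functions with $\|f\|_\B=0$.

\begin{thm}[Trace theorem for uniform domains]\label{A}
Let $\Om$ be a bounded uniform domain, $0<s\le1$ and $1<p<\infty$. The map $Tu=u|_\Gamma$ extends to a bounded operator
\[
T:\W(\Om)\to\B .
\]
Its kernel is $\Wo(\Om)$, and it has a bounded linear right inverse. If $a(Q_0)=0$, then $\B=\{0\}$. Otherwise $\B$ embeds injectively in $L^p(\mu_{Q_0})$.
\end{thm}

The proof also gives the following estimate. With $m=d-1$ and surface measure, it is the trace theorem of \cite{DMT}.

\begin{coro}\label{frost}
Let $\Om$ be as above. Let $\sigma$ be a measure on $\Gamma$ with $\sigma(B_r(x))\le Cr^m$ for all balls, where $m>0$ and $\theta=s-(d-m)/p>0$. Then, for $u\in C^{0,1}(\overline\Om)$,
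\[
\int|u|^p\,d\sigma+\iint\frac{|u(x)-u(y)|^p}{|x-y|^{m+\theta p}}\,d\sigma(x)\,d\sigma(y)\le C'\|u\|^p_{\W}.
\]
\end{coro}

One would like a theorem of this type on every open set. The next result says exactly when a linear lifting survives in that generality.

\begin{thm}[General open sets]\label{Bthm}
Let $d\ge2$, $0<s\le1$ and $1<p<\infty$. Every bounded open subset of $\R^d$ admits a bounded linear lifting if and only if
\[
d=2\quad\text{or}\quad s=1\quad\text{or}\quad p=2\quad\text{or}\quad sp>d .
\]
In all other cases there is a bounded connected counterexample. If in addition $p>2$, its trace space is not isomorphic to a subspace of any $L^p$ space, so no formula of the type \eqref{norm} describes it.
\end{thm}

The case $s=1$ has a consequence for classical spaces.

\begin{coro}\label{closed}
Let $1<p<\infty$. For every open $\Om\subset\R^d$ there is a projection of $W^{1,p}(\Om)$ onto $W^{1,p}_0(\Om)$ of norm at most $C(d,p)$. Hence, for every closed $F\subset\R^d$, the space of quasi-everywhere restrictions $W^{1,p}(\R^d)|_F$, with the quotient norm, has a linear extension operator of norm at most $C(d,p)$.
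\end{coro}

The last assertion is due to Shvartsman \cite{Sh} for $p>d$. For $p\le d$, $p\ne2$, the best results known to us treat thick sets \cite{TV}, or arbitrary compact sets with a loss in the exponent $p$ \cite{Ty}.

The proof of Theorem \ref{A} starts from Hardy-type inequalities on trees. Linear extension and a double integral formula on finite weighted trees were recently obtained by Yang, Yuan and Zhao \cite{YYZ}, following Fefferman and Klartag \cite{FK}. Lemma \ref{tree} is a variant of their result, proved here in the form we need. The additional work is to glue different branches across cube faces without any lower bound on capacity. For Theorem \ref{Bthm}, a minimax argument reduces the problem to Lipschitz extension for conformal metrics. Related ideas appear in work on routing and graph sparsification \cite{ER,MM}, and in the plane we use a theorem of Lee and Naor \cite{LN}.

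Section \ref{s2} passes to a weighted local space, and Section \ref{s3} contains the tree inequalities. Theorem \ref{A} is proved in Section \ref{s4}. The positive and negative parts of Theorem \ref{Bthm} occupy Sections \ref{s5} and \ref{s6}, which are followed by concluding remarks.

\section{Some definitions and preliminary estimates}\label{s2}

We write $A\lesssim B$ for $A\le CB$, with $C$ independent of the functions, cubes and truncation levels involved. The parent of a cube $Q$ is $\hat Q$, and $w_Q=\ell(Q)^{d-sp}$. We fix Lipschitz functions $0\le\psi_Q\le1$ that equal $1$ on $\frac32Q$, vanish outside the interior of $2Q$, and satisfy $|\nabla\psi_Q|\lesssim1/\ell(Q)$. Put
\[
\omega=\delta^{p(1-s)},\qquad [u]^p=\int_\Om|\nabla u|^p\omega\,dx,\qquad \|u\|_H^p=\|u\|_{L^p}^p+[u]^p .
\]
Let $W$ be the reflexive space of all $u\in W^{1,p}_{\rm loc}(\Om)$ with $\|u\|_H<\infty$. Let $H$ and $\Ho$ be the closures in $W$ of $C^{0,1}(\overline\Om)$ and $C_c^\infty(\Om)$. A Lipschitz function $u$ vanishing on $\Gamma$ lies in $\Ho$, since it is the limit of $(|u|-t)_+\operatorname{sgn}u$ as $t\to0$.

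The first lemma uses the boundary-localized convolution of \cite{SD,DHMST}. We include a proof because $\Om$ is arbitrary and the interaction balls touch $\Gamma$.

\begin{lem}\label{local}
For every bounded open set $\Om$, the inclusion $H\subset\W(\Om)$ is bounded and induces an isomorphism $H/\Ho\to\W(\Om)/\Wo(\Om)$. One quotient has a bounded linear lifting if and only if the other does.
\end{lem}

\begin{proof}
Let $u$ be Lipschitz and $R=\delta(x)$. Apply the inequality $\int_0^R|\phi-\phi(0)|^p\le p^p\int_0^R(R-r)^p|\phi'|^p$ on rays from $x$. As $R-|z-x|\le\delta(z)$, we get
\[
\int_{B_R(x)}|u(y)-u(x)|^p\,dy\le p^pR^{d-1}\int_{B_R(x)}\delta(z)^p|\nabla u(z)|^p|z-x|^{1-d}\,dz .
\]
Here $R\ge\max\{|z-x|,\delta(z)/2\}$. Multiply by $R^{-d-sp}$ and integrate in $x$. Since $\int_0^\infty\max\{r,\delta(z)/2\}^{-1-sp}dr\lesssim\delta(z)^{-sp}$, we obtain $|u|_{\W}\lesssim[u]$.

Next let $Ku(x)=\int\varphi(z)u(x+\frac12\delta(x)z)\,dz$, where $\varphi$ is a mollifier supported in the unit ball. Then $Ku$ is Lipschitz and equals $u$ on $\Gamma$, and $K$ preserves $C_c^{0,1}(\Om)$. Differentiating the kernel gives
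\[
|Ku(x)-u(x)|+\delta(x)|\nabla Ku(x)|\lesssim\fint_{B_{\delta(x)}(x)}|u(y)-u(x)|\,dy .
\]
Thus $\|Ku\|_H\lesssim\|u\|_{\W}$ and $u-Ku\in\Ho$. So $K$ induces the inverse isomorphism, and liftings are transferred by composing with $K$ or with the inclusion.
\end{proof}

We may therefore work in $H$. For the rest of this section, and in the next two, $\Om$ is uniform. We use two standard consequences of uniformity.

First, each cube $Q$ that meets $\Gamma$ and has $\ell(Q)\le3$ has an associated ball $B_Q\subset\Om$. Its radius and its distance to $\Gamma$ are comparable to $\ell(Q)$, and $\dist(B_Q,Q)\lesssim\ell(Q)$. The balls $B_Q$ and $B_{\hat Q}$ are joined by a chain of boundedly many overlapping balls of the same kind. With $u_Q=\fint_{B_Q}u$, the Poincar\'e inequality gives
\begin{equation}\label{chain}
w_Q|u_Q-u_{\hat Q}|^p\lesssim\int_{H_Q}|\nabla u|^p\omega,\qquad
H_Q=\{x\in\Om:\ \dist(x,Q)\le C\ell(Q),\ \delta(x)\ge\ell(Q)/C\}.
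\end{equation}
The sets $H_Q$ have bounded overlap as $Q$ ranges over a dyadic grid.

Second, the balls $B_Q$ show that $\Gamma$ is porous. Hence there is $\nu>0$ such that $\int_{2Q}\delta^{-\nu}\lesssim\ell(Q)^{d-\nu}$ for all these cubes. In particular, at most $C2^{k(d-\nu)}$ cubes of $\D_k$ meet $\Gamma$, and
\begin{equation}\label{count}
\sum_{Q\in\D_k,\ 3Q\cap\Gamma\ne\emptyset}w_Q\,\ell(Q)^p\lesssim2^{-k\nu}.
\end{equation}

\begin{lem}\label{atoms}
For numbers $\lambda_Q\ge0$ indexed by the cubes $Q\in\bigcup_{k\ge0}\D_k$ that meet $\Gamma$,
\[
\int_\Om\Big(\sum\lambda_Q1_{2Q}\Big)^p+\int_\Om\Big(\sum\frac{\lambda_Q}{\ell(Q)}1_{2Q}\Big)^p\omega\lesssim\sum w_Q\lambda_Q^p .
\]
\end{lem}

\begin{proof}
If $x\in2Q$, then $\delta(x)\lesssim\ell(Q)$, and boundedly many such cubes have any given size. By H\"older's inequality, $(\sum t_Q1_{2Q})^p\lesssim\sum t_Q^p(\ell(Q)/\delta)^\nu1_{2Q}$ for any $t_Q\ge0$. Integrate, using $\omega\lesssim\ell(Q)^{p-sp}$ on $2Q$ and $\ell(Q)^d\le w_Q$.
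\end{proof}

\section{Hardy-type inequalities on trees}\label{s3}

Fix a cube $o$ meeting $\Gamma$ and an integer $n\ge1$. Let $\T$ be the tree of descendants of $o$ of generations $0,\dots,n$ that meet $\Gamma$. For $Q\in\T$ of generation $k$, abbreviate
\[
a_Q=a_{n-k}(Q),\qquad m_Q=\mu_{n-k,Q},\qquad c_Q=w_Qa_Q^{p-1}.
\]
Leaves have $a_Q=1$. For the other cubes, \eqref{rec} gives
\begin{equation}\label{series}
\sum_{Q'}c_{Q'}=(1-a_Q)^{1-p}c_Q,\qquad 1-a_Q\ge\kappa=\kappa(s,p)>0 .
\end{equation}
For $y:\T\to[0,\infty)$, let $\langle y\rangle_Q=(\sum_{Q'}c_{Q'}y_{Q'}^p/\sum_{Q'}c_{Q'})^{1/p}$, with $\langle y\rangle_Q=0$ at leaves.

\begin{lem}\label{hardy}
Let $b,y,z$ be nonnegative functions on $\T$.
\begin{enumerate}
\item If $y_Q\le b_Q+\langle y\rangle_Q$ for all $Q$, then $c_oy_o^p+\sum w_Q(a_Qy_Q)^p\lesssim\sum w_Qb_Q^p$.
\item If $\langle z\rangle_Q\le(1-a_Q)z_Q+b_Q$ for all $Q$, then $\sum w_Q(a_Qz_Q)^p\lesssim c_oz_o^p+\sum w_Qb_Q^p$.
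\end{enumerate}
\end{lem}

\begin{proof}
The convex function $(a,t)\mapsto(1-a)^{1-p}t^p$ lies above its tangent plane at $(0,y_Q)$. By \eqref{series},
\[
\sum_{Q'}c_{Q'}y_{Q'}^p\ge c_Q\big(y_Q^p+(p-1)a_Qy_Q^p-py_Q^{p-1}b_Q\big).
\]
This also holds at leaves, where the left side is $0$ and $y_Q\le b_Q$. Summing over $Q$ gives
\[
c_oy_o^p+(p-1)\sum w_Q(a_Qy_Q)^p\le p\sum w_Q(a_Qy_Q)^{p-1}b_Q,
\]
and (1) follows from Young's inequality. For (2), we have at every cube
\[
\sum_{Q'}c_{Q'}z_{Q'}^p\le c_Q(1-a_Q)(z_Q+b_Q/\kappa)^p\le c_Q(1-a_Q)z_Q^p+Cw_Q\big((a_Qz_Q)^{p-1}b_Q+b_Q^p\big).
\]
Sum over $Q$ and use Young's inequality again.
\end{proof}

For $v:\T\to\R$, put $v_{\hat o}=0$ and $\E(v)=\sum_Qw_Q|v_Q-v_{\hat Q}|^p$. We say that $v$ \emph{extends} $f\in C^{0,1}(\Gamma)$ if $v_Q=f(x_Q)$ at every leaf. Let $f_Q=\int f\,dm_Q$ and
\[
N_\T(f)^p=c_o\int|f|^p\,dm_o+\sum_{Q\in\T}w_Qa_Q^p\iint|f(x)-f(y)|^p\,dm_Q(x)\,dm_Q(y).
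\]

\begin{lem}\label{tree}
If $v$ extends $f$, then $N_\T(f)^p+\sum w_Qa_Q^p|f_Q-v_Q|^p\lesssim\E(v)$. Moreover, some extension $v$ of $f$ satisfies $\E(v)\lesssim N_\T(f)^p$.
\end{lem}

\begin{proof}
For an extension $v$, let $y_Q=\|f-v_{\hat Q}\|_{L^p(m_Q)}$. By \eqref{rec}, $\langle y\rangle_Q=\|f-v_Q\|_{L^p(m_Q)}$. So Lemma \ref{hardy}(1) applies with $b_Q=|v_Q-v_{\hat Q}|$. This proves the first claim, since the double integral is at most $(2y_Q)^p$ and $|f_Q-v_Q|\le y_Q+b_Q$.

For the second, define $v_Q=(1-a_Q)v_{\hat Q}+a_Qf_Q$. This function extends $f$ and satisfies
\[
|v_Q-v_{\hat Q}|\le a_Qy_Q,\qquad \langle y\rangle_Q\le(1-a_Q)y_Q+a_Q\|f-f_Q\|_{L^p(m_Q)} .
\]
Apply Lemma \ref{hardy}(2) and Jensen's inequality.
\end{proof}

\section{Trace theorem on uniform domains}\label{s4}

\begin{proof}[Proof of Theorem \ref{A}]
Fix $f\in C^{0,1}(\Gamma)$ and extend it to a Lipschitz function on $\R^d$. Below, $o(1)$ refers to $n\to\infty$ with the functions fixed.

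\emph{Step 1. Reduction to finitely many trees.} We use the three-lattice construction \cite{LeN}. Each cube $3Q$ with $Q\in\D_{k+1}$ is a child of exactly one cube $3R$ with $R\in\D_k$, and all children of $3R$ have this form. Hence the triples that meet $\Gamma$, of generations $k\le n$, form $3^d$ trees $\T^1,\dots,\T^{3^d}$. Their roots are the triples of unit cubes that contain $Q_0$. Let $\T^0$ be the tree of depth $n$ with root $Q_0$. Each $P\in\T^0$ lies in exactly one cube $P^\tau\in\T^\tau$ of the same generation, and $P\mapsto P^\tau$ respects parents. By \eqref{count} and dominated convergence,
\begin{equation}\label{limit}
N_n(f)^p:=\sum_{\tau\ge1}N_{\T^\tau}(f)^p\longrightarrow3^{d-sp}\|f\|_\B^p .
\end{equation}

\emph{Step 2. Boundedness of $T$.} Let $u$ be Lipschitz with $u|_\Gamma=f$. On any of the trees, take $v_Q=f(x_Q)$ at leaves and $v_Q=u_Q$ elsewhere. By \eqref{chain} and \eqref{count}, $\E(v)\lesssim\|u\|_H^p+o(1)$. Lemma \ref{tree} and \eqref{limit} give
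\begin{equation}\label{upper}
\|f\|_\B^p+a(Q_0)^{p-1}\int|f|^p\,d\mu_{Q_0}\lesssim\|u\|_H^p .
\end{equation}

\emph{Step 3. Construction of the lifting.} From now on $a_R$ and $f_R$ refer to $\T^0$, and $\T^0_k$ is its $k$th generation. For $R\in\T^0_k$ set
\[
\alpha_R=\frac{a_R\psi_R}{\max\{1,\sum_{P\in\T^0_k}a_P\psi_P\}},\qquad A_k=\sum_{R\in\T^0_k}\alpha_R .
\]
Then $0\le\alpha_R\le a_R$, $|\nabla\alpha_R|\lesssim2^ka_R$ and $A_k\le1$. Also $A_k\ge a_R$ on $\frac32R$. Starting from $F_{-1}=0$, define
\begin{equation}\label{scheme}
F_k=F_{k-1}+\sum_{R\in\T^0_k}\alpha_R\,(f_R-F_{k-1}),\qquad 0\le k\le n .
\end{equation}
For $P\in\T_k^0$, let $\lambda_P=a_P\sup_{2P}|f_P-F_{k-1}|$. Since
\[
\nabla F_k=(1-A_k)\nabla F_{k-1}+\sum_{R\in\T_k^0}(f_R-F_{k-1})\nabla\alpha_R,
\]
we have $|F_n|\le\sum\lambda_P1_{2P}$ and $|\nabla F_n|\lesssim\sum\lambda_P\ell(P)^{-1}1_{2P}$. By Lemma \ref{atoms},
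\begin{equation}\label{Fn}
\|F_n\|_H^p\lesssim\sum_{P\in\T^0}w_P\lambda_P^p .
\end{equation}

\emph{Step 4. Estimate of the coefficients.} For $\tau\ge1$, let $v^\tau$ be the extension on $\T^\tau$ provided by Lemma \ref{tree}. Regard it as a function on $\T^0$ through $P\mapsto P^\tau$, which increases its energy by at most a constant factor. At the leaves of $\T^0$ it differs from $f(x_P)$ by $O(2^{-n})$. Put
\[
e_P=\sum_{\tau\ge1}|f_P-v^\tau_P|,\qquad b_P=\sum_{\tau\ge1}|v^\tau_P-v^\tau_{\hat P}| .
\]
Correct the values at the leaves and apply the first part of Lemma \ref{tree} on $\T^0$. With \eqref{count}, this gives
\begin{equation}\label{eb}
\sum_Pw_P\big((a_Pe_P)^p+b_P^p\big)\lesssim N_n(f)^p+o(1).
\end{equation}

Fix $P\in\T^0_k$, with ancestors $P_j\in\T_j^0$ and $P_k=P$, and fix $x\in2P$. For $-1\le j<k$ let $\pi_j=\prod_{j<i<k}(1-A_i(x))$. By \eqref{scheme}, $F_{k-1}(x)$ is a convex combination. It gives weight $\alpha_R(x)\pi_j$ to $f_R$ for $R\in\T_j^0$, and weight $\pi_{-1}$ to the initial value $0$. The total weight of generations at most $j$, including the initial value, is $\pi_j$.

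For $0\le j<k$ we have $x\in\frac32P_j$, which has two consequences. First, $\pi_j\le\prod_{j<i<k}(1-a_{P_i})$. Second, if $R\in\T^0_j$ and $\alpha_R(x)>0$, then $R\subset3P_j$. Choosing $\tau$ with $3P_j\in\T^\tau$, we get $v^\tau_R=v^\tau_{P_j}$, and therefore
\[
|f_P-f_R|\le e_P+\sum_{j<i\le k}b_{P_i}+e_R .
\]
Similarly $|f_P|\le e_P+\sum_{0\le i\le k}b_{P_i}$. Average these inequalities with the weights above. The term $b_{P_i}$ receives weight $\pi_{i-1}$, which is at most $\pi_i$ when $i<k$. Thus $\lambda_P\le a_P(e_P+b_P+z_P)$, where
\[
z_P=\sum_{0\le j<k}\beta_{P_j}\prod_{j<i<k}(1-a_{P_i}),\qquad
\beta_Q=b_Q+\sum_{R\subset3Q,\ \ell(R)=\ell(Q)}a_Re_R .
\]
Now $z_{Q_0}=0$, and $z_{Q'}=(1-a_Q)z_Q+\beta_Q$ for each child $Q'$ of $Q$. Lemma \ref{hardy}(2), \eqref{eb} and \eqref{Fn} yield
\[
\|F_n\|_H^p\lesssim N_n(f)^p+o(1).
\]

\emph{Step 5. Passage to the limit.} Where $\delta<2^{-n-2}$ we have $A_n=1$, so $F_n$ is a convex combination of nearby values $f(x_R)$. In this layer $|F_n-f|\le C_f2^{-n}$ and $|\nabla F_n|\le C_f$. The Lipschitz function
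\[
\tilde F_n=F_n+(1-2^{n+2}\delta)_+(f-F_n)
\]
therefore equals $f$ on $\Gamma$, and $\|\tilde F_n-F_n\|_H\to0$.

For fixed $x\in\Om$, only finitely many cubes $R$ meeting $\Gamma$ have $x\in2R$. Hence $\tilde F_n(x)$ converges to a limit $Lf(x)$. This limit is given by \eqref{scheme}, run for all $k\geq0$ with $a(R)$ and $\int f\,d\mu_R$ in place of $a_R$ and $f_R$. In particular $L$ is linear. The sequence $\tilde F_n$ is bounded in $H$, so it converges weakly to $Lf$. Consequently
\[
\|Lf\|_H\lesssim\|f\|_\B,\qquad Lf-f\in\Ho .
\]
By \eqref{upper} and density, $T:H\to\B$ and $L:\B\to H$ are bounded, $TL$ is the identity, and $u-LTu\in\Ho$ for all $u\in H$. So $\ker T=\Ho$, and Lemma \ref{local} transfers these statements to $\W(\Om)$.

If $a(Q_0)=0$, then $a(R)=0$ for all dyadic $R\subset Q_0$, so $L=0$ and $\B=\{0\}$. Otherwise, \eqref{upper} with $u=\tilde F_n$ shows that $\B\to L^p(\mu_{Q_0})$ is bounded. Suppose that Lipschitz functions $f_j$ tend to $f$ in $\B$ and to $0$ in $L^p(\mu_{Q_0})$. Since $\mu_R\le C_R\,\mu_{Q_0}$ by \eqref{rec}, we get $Lf_j\to0$ pointwise. Thus $Lf=0$ and $f=0$.
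\end{proof}

\begin{proof}[Proof of Corollary \ref{frost}]
Continue the trees $\T^\tau$, $\tau\geq1$, to infinite depth, and take $v_Q=u_Q$. With $b_Q=|v_Q-v_{\hat Q}|$, we have $|u(x)-v_{\hat Q}|\le\sum_{x\in R\subset Q}b_R$ on $\Gamma\cap Q$. H\"older's inequality with the factors $(\ell(Q)/\ell(R))^{\theta/2}$ and \eqref{chain} give
\[
\sum_Q\ell(Q)^{-\theta p}\int_Q|u-v_{\hat Q}|^p\,d\sigma\lesssim\sum_R\ell(R)^{m-\theta p}b_R^p=\E(v)\lesssim\|u\|_H^p .
\]
The root terms control $\int|u|^pd\sigma$. Any two points at distance about $2^{-k}$ lie in a common triple of comparable size, whose measure is $\lesssim2^{-km}$. So the left side also controls the double integral. Finally, replace $u$ by $Ku$.
\end{proof}

\section{Results on general open sets}\label{s5}

\subsection{From Lipschitz extensions to projections}
Call $g\in C^\infty(\R^d)$ a \emph{density} if $g>0$ and $g$ is a multiple of $(1+|x|^2)^{-1}$ for large $|x|$. The point of the next proposition is that the operator $S$ may depend on $g$.

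\begin{prop}\label{select}
Suppose that, for every open $O\Subset\Om$ and every density $g$, there are a function $G$ and a linear map $S:C_c^\infty(\R^d)\to W^{1,p}(O)\cap C(\overline O)$ such that:
\begin{enumerate}
\item $Sv=v$ on $\partial O$, and $Sv$ depends only on $v|_{\partial O}$;
\item if $|\nabla v|\le g$ on $\R^d$, then $|\nabla Sv|\le G$ a.e.\ in $O$;
\item $\int_OG^p\omega\le C_0\int_Og^p\omega$.
\end{enumerate}
Then there is a projection of $W$ onto $\Ho$ of norm at most $C(d,p,C_0)$.
\end{prop}

\begin{proof}
The space $X=W\cap C^\infty(\Om)$ is dense in $W$ by the Meyers--Serrin argument. Let $\mathcal P_O$ be the convex set of linear maps $\Pi:X\to\Ho$ that fix every element of $C_c^\infty(O)$.

\emph{Step 1.} We claim that, for $u_1,\dots,u_N\in X$ and $\epsilon>0$, some $\Pi\in\mathcal P_O$ satisfies
\begin{equation}\label{vector}
\sum_j\|\Pi u_j\|_H^p\le C\sum_j\|u_j\|_H^p+\epsilon,\qquad C=C(d,p,C_0).
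\end{equation}
For $\vec u=(u_j)$, write $|\vec u|^p=\sum|u_j|^p$ and $|\nabla\vec u|^p=\sum|\nabla u_j|^p$. Fix $\zeta\in C_c^\infty(\Om)$ equal to $1$ near $\overline O$, and let $t>0$. Choose a density $g\ge|\nabla(\zeta\vec u)|$ with $g\le|\nabla\vec u|+t$ on $O$. Put $\vec F=(S(\zeta u_j))_j$.

If $\sum|c_j|^{p'}\le1$, then (2) applies to $\sum c_j\zeta u_j$. Taking a countable dense set of such vectors $c$, we get $|\nabla\vec F|\le dG$ a.e.\ in $O$. Let
\[
\eta=\frac{|\vec u|+t}{\max\{|\vec F|,\,|\vec u|+t\}} .
\]
Then $\eta\in W^{1,p}(O)\cap C(\overline O)$ and $\eta=1$ on $\partial O$. Moreover $|\eta\vec F|\le|\vec u|+t$ and $|\nabla(\eta\vec F)|\lesssim G+g$.

Define $\Pi v=v-\eta S(\zeta v)$ in $O$, and $\Pi v=0$ elsewhere. This function is continuous on $\overline O$ and vanishes on $\partial O$, so it belongs to $W_0^{1,p}(O)\subset\Ho$. By (1), $\Pi\in\mathcal P_O$. By (3), \eqref{vector} holds when $t$ is small.

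\emph{Step 2.} Consider the convex set
\[
\{y\in\R^N:\ \text{for some }\Pi\in\mathcal P_O,\ y_j\ge\|\Pi u_j\|_H^p-C\|u_j\|_H^p\text{ for all }j\}.
\]
Suppose it misses $\{y:\max_jy_j<\epsilon\}$. Separation gives $\lambda_j\ge0$ with $\sum\lambda_j=1$ such that $\sum\lambda_jy_j\ge\epsilon$ on the set. This contradicts \eqref{vector}, applied to the functions $\lambda_j^{1/p}u_j$ with $\epsilon/2$. Hence a single $\Pi\in\mathcal P_O$ satisfies $\|\Pi u_j\|_H^p\le C\|u_j\|_H^p+\epsilon$ for every $j$.

\emph{Step 3.} Direct the triples $(O,\{u_j\},\epsilon)$ by increasing $O$ and $\{u_j\}$ and decreasing $\epsilon$. For each $u\in X$, the resulting net $\Pi u$ is eventually bounded in the reflexive space $\Ho$. Take weak limits along an ultrafilter containing the tails of this directed set. The limit is a linear map $X\to\Ho$ of norm at most $C^{1/p}$ that fixes $C_c^\infty(\Om)$. Extend it by continuity.
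\end{proof}

\subsection{The case $s=1$}
Here $\omega=1$. The argument covers all Muckenhoupt weights at no extra cost.

\begin{prop}\label{Ap}
If $\omega$ is the restriction to $\Om$ of a weight in $A_p(\R^d)$, then the hypothesis of Proposition \ref{select} holds. The constant $C_0$ depends only on $d$, $p$ and the $A_p$ constant.
\end{prop}

\begin{proof}
Let $\rho(x,y)$ be the infimum of $\int_\gamma g\,ds$ over curves $\gamma$ from $x$ to $y$, and let $D(x)=\rho(x,\partial O)$. Then $D>0$ in $O$ and $|\nabla D|\le g$. If $|\nabla v|\le g$, then $v$ is $1$-Lipschitz for $\rho$. We construct a partition of unity adapted to this metric.

\emph{Step 1. A majorant.} Let $g_0=g1_O$, and let $M$ be the uncentered maximal operator over cubes. For dyadic cubes of all sizes put $\gamma_Q=\inf_QMg_0$ and $\beta_Q=\gamma_Q-\gamma_{\hat Q}\ge0$. The weak type inequality gives $\gamma_Q\le C_g\min\{1,\ell(Q)^{-d}\}$, so $\gamma_Q=\sum_{R\supseteq Q}\beta_R$. Define
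\[
G=\sum_Q\beta_Q1_{2Q},\qquad h_k=\sum_Q\min\{\ell(Q),2^{-k}\}\,\beta_Q\psi_Q\quad(k\in\mathbb Z).
\]
Since $g$ is continuous, $g\le G$ in $O$. Let $M_\omega$ be the maximal operator of the doubling measure $\omega\,dx$. As $\sum\beta_Q1_Q\le Mg_0$, we have for $\phi\ge0$
\[
\int G\phi\,\omega\lesssim\sum_Q\beta_Q\int_Q(M_\omega\phi)\,\omega\le\int Mg_0\,(M_\omega\phi)\,\omega .
\]
Duality and Muckenhoupt's theorem give $\int G^p\omega\lesssim\int_Og^p\omega$.

The functions $h_k$ are continuous and tend uniformly to $0$ as $k\to\infty$. Termwise estimates give
\begin{equation}\label{hk}
h_{k+1}\le h_k\le2h_{k+1},\qquad h_k\le2^{-k}G,\qquad |\nabla h_k|+\sum_{j\in\mathbb Z}|\nabla(h_j-h_{j+1})|\lesssim G .
\end{equation}
For the last one, note that $h_j-h_{j+1}=2^{-j-1}\sum_{\ell(Q)\ge2^{-j}}\beta_Q\psi_Q$.

\emph{Step 2. Choice of boundary points.} Let $R\in\D_k$ and $x\in O\cap2R$, and let $Q_j(x)$ be the cube of $\D_j$ containing $x$. Polar coordinates give
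\[
\fint_R\int_{[x,y]}g_0\,ds\,dy\lesssim\int_{|z-x|\le2\sqrt d\,2^{-k}}\frac{g_0(z)\,dz}{|z-x|^{d-1}}\lesssim\sum_{j\ge k}2^{-j}\gamma_{Q_j(x)}\le2h_k(x).
\]
Hence there is $c=c(d)>0$ with the following property. If
\begin{equation}\label{good}
h_k(x)\le cD(x),
\end{equation}
then $\int_{[x,y]}g_0\,ds\le D(x)/2$ for at least three quarters of the points $y\in R$. Such a segment cannot reach $\partial O$, by the definition of $D$. So it lies in $O$, and $\rho(x,y)\le D(x)/2$. In particular, \eqref{good} fails when $|R|>2|O|$.

If some point of $O\cap2R$ satisfies \eqref{good}, choose one and call it $y_R$. Choose $\xi_R\in\partial O$ with $\rho(y_R,\xi_R)=D(y_R)$. For any other such point $x$, the two sets of admissible $y$ intersect. Thus $\rho(x,y_R)\le(D(x)+D(y_R))/2$. It follows that $D(y_R)\le3D(x)$, that $\rho(x,y_R)\le2D(x)$, and that
\begin{equation}\label{near}
\rho(x,\xi_R)\le5D(x).
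\end{equation}

\emph{Step 3. The partition of unity.} Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,c/4]$ and $\chi=1$ on $[c/2,\infty)$. On $O$, set
\[
t_k=\frac{h_k}D,\qquad\theta_k=\chi(t_k)-\chi(t_{k+1}),\qquad
\Phi_R=\theta_k\,\frac{\psi_R}{\sum_{P\in\D_k}\psi_P}\quad(R\in\D_k).
\]
The $\Phi_R$ form a locally finite partition of unity on $O$. The function $\theta_k$ vanishes near $x$ unless $k$ belongs to
\[
I(x)=\{k:\ t_k(x)\ge c/4,\ t_{k+1}(x)\le c/2\}.
\]
For $k\in I(x)$, \eqref{hk} gives \eqref{good}, as well as $2^k\lesssim G/D$ and $|\nabla t_k|\lesssim G/D$. Write
\[
\nabla\theta_k=\big(\chi'(t_k)-\chi'(t_{k+1})\big)\nabla t_k+\chi'(t_{k+1})\nabla(t_k-t_{k+1}).
\]
Since $t_k$ decreases with $k$, we have $\sum_k|\chi'(t_k)-\chi'(t_{k+1})|\le\int|\chi''|$ and $\sum_{k\in I(x)}(t_k-t_{k+1})\le c$. Together with \eqref{hk} and $|\nabla D|\le G$, this gives
\[
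\sum_R|\nabla\Phi_R|\lesssim\sum_{k\in I(x)}\big(|\nabla\theta_k|+2^k\theta_k\big)\lesssim G/D .
\]

Define $Sv=\sum_R\Phi_R\,v(\xi_R)$, omitting the cubes with $\Phi_R\equiv0$. If $|\nabla v|\le g$, then \eqref{near} yields $|Sv-v|\le5D$ and
\[
|\nabla Sv(x)|=\Big|\sum_R\big(v(\xi_R)-v(x)\big)\nabla\Phi_R(x)\Big|\lesssim G(x).
\]
Every $v\in C_c^\infty(\R^d)$ is a multiple of such a function. So $Sv$ extends continuously to $\overline O$, and (1)--(3) hold with a constant multiple of $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
For $\omega=1$, neither proposition uses the boundedness of $\Om$, and they provide the projection $\Pi$. Now take $\Om=\R^d\setminus F$. By the Havin--Bagby theorem \cite[Section 9.1]{AH}, $W^{1,p}_0(\Om)$ consists of the functions in $W^{1,p}(\R^d)$ whose quasicontinuous representatives vanish quasi-everywhere on $F$. Thus $u-\Pi(u|_\Om)$ depends only on $u|_F$ and has the same restriction to $F$.
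\end{proof}

\subsection{The remaining positive cases}

\begin{proof}[Proof of sufficiency in Theorem \ref{Bthm}]
By Lemma \ref{local}, we need a bounded projection of $H$ onto $\Ho$. For $p=2$, take the orthogonal projection. For $s=1$, use Propositions \ref{select} and \ref{Ap}.

Let $d=2$. We use the genus zero case of the theorem of Lee and Naor \cite{LN} on surfaces. It states that, for every Riemannian metric on the $2$-sphere, each $1$-Lipschitz map from a subset into a Banach space has a $C$-Lipschitz extension to the sphere, with $C$ absolute. For a density $g$, the metric $g^2|dx|^2$ extends smoothly to the sphere.

Fix $\xi_0\in\partial O$, and let $Y$ be the space of Lipschitz functions on $\partial O$, for this metric, that vanish at $\xi_0$. Point evaluation is a $1$-Lipschitz map $\partial O\to Y^*$. If $\Psi$ is its extension, put
\[
Sv(x)=v(\xi_0)+\langle\Psi(x),v-v(\xi_0)\rangle .
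\]
Then $S$ satisfies the hypothesis of Proposition \ref{select} with $G=Cg$.

Let $sp>d$. As in \cite{Sh}, Whitney's operator suffices. For a Whitney cube $Q$ of $\Om$ with center $y_Q$, let $\xi_Q\in\Gamma$ be a point nearest to $y_Q$. For Lipschitz $u$, let $Lu=\sum\varphi_Qu(\xi_Q)$, where $\{\varphi_Q\}$ is a Whitney partition of unity. This function is Lipschitz and equals $u$ on $\Gamma$.

For $k\geq0$, let $B_{Q,k}$ be the ball with center $\xi_Q+2^{-k}(y_Q-\xi_Q)$ and radius $2^{-k-1}\delta(y_Q)$. On this ball, $\delta$ is comparable to $2^{-k}\ell(Q)$. Let $\bar u_Q$ be the mean of $u$ over $B_{Q,0}$. Telescoping along the balls gives
\[
w_Q^{1/p}|\bar u_Q-u(\xi_Q)|\lesssim\sum_{k\ge0}2^{-k(s-d/p)}\Big(\int_{B_{Q,k}}|\nabla u|^p\omega\Big)^{1/p}.
\]
For fixed $k$ the balls have bounded overlap, because $z\in B_{Q,k}$ forces $\ell(Q)\approx2^k\delta(z)$ and $\dist(z,Q)\lesssim\ell(Q)$. Hence $\sum w_Q|\bar u_Q-u(\xi_Q)|^p\lesssim[u]^p$.

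On $Q$, the quantity $|Lu-\bar u_Q|+\ell(Q)|\nabla Lu|$ is bounded by a multiple of the largest $|u(\xi_R)-\bar u_Q|$ over cubes $R$ touching $Q$. The Poincar\'e inequality for neighboring cubes now gives $\|Lu\|_H\lesssim\|u\|_H$. So $u\mapsto u-Lu$ extends to the required projection.
\end{proof}

\section{A domain without a linear lifting}\label{s6}

Assume now that $d\ge3$, $s<1$, $sp\le d$ and $p\ne2$. In this range isolated boundary points impose no boundary condition, but they make the weight $\omega$ small. We use them to build graphs inside a domain. In this section, implicit constants are independent of $n$, while $C_n$ may depend on $n$.

\subsection{The graphs}
Let $\lambda=n^{(1/p-1/2)/2}$. Give the edges $e$ of the hypercube $\{-1,1\}^n$ the weight $w_e=1$. To each vertex $x$, attach a terminal vertex $x^*$ by an edge of weight $\lambda^p$. A function on this graph is a pair $\phi=(v,f)$, with $v$ the values on the hypercube and $f$ the terminal values. Its energy is
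\[
\E_n(\phi)=\sum_{e=\{q,q'\}}w_e|\phi(q)-\phi(q')|^p .
\]

\begin{lem}\label{cube}
Suppose a linear map $\Lambda$ satisfies $\E_n(\Lambda f,f)\le A^p\,\E_n(v,f)$ whenever $v$ and $f$ have mean zero. Then $A\gtrsim n^{|1/p-1/2|/2}$.
\end{lem}

\begin{proof}
By convexity, we may average $\Lambda$ over the symmetries of the hypercube. It then commutes with sign changes and permutations, so $\Lambda x_i=mx_i$ with $m$ independent of $i$. Take $f=x_1+\dots+x_k$ and compare with $v=0$ and $v=f$. Khintchine's inequality gives
\[
|m|k^{1/p}+\lambda|1-m|k^{1/2}\lesssim A\min\{k^{1/p},\lambda k^{1/2}\}.
\]
The quantity $\lambda k^{1/2-1/p}$ equals $\lambda$ for $k=1$ and $1/\lambda$ for $k=n$. These two choices show that both $|m|$ and $|1-m|$ are $\lesssim A\min\{\lambda,1/\lambda\}$.
\end{proof}

\subsection{Realizing the graphs in a domain}

\begin{lem}\label{realize}
There is a bounded domain $\Om$ with the following property. For every $n$, there are $\tau_n>0$ and continuous linear maps $J$, from functions on the graph to $H$, and $\mathsf R$, in the opposite direction, such that:
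\begin{enumerate}
\item $\mathsf RJ$ is the identity;
\item $J(v,0)\in\Ho$, and $\mathsf Ru$ vanishes at the terminals if $u\in\Ho$;
\item $\tau_n\E_n(\mathsf Ru)\lesssim[u]^p$, and $\|J\phi\|_H^p\lesssim\tau_n\E_n(\phi)$ if $\phi$ has mean zero.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1. Terminals.} Let $Z$ be the product of $d$ central Cantor sets of ratio $\kappa<1/2$, with $2^d\kappa^{d-sp}>1$. Let $\sigma$ be its natural probability measure. For a construction cube $Q$ of generation $k$, let $u_Q$ be the mean of $u$ over the central gap cube of $Q$. This gap is joined to that of the parent $\hat Q$ by a corridor whose width and distance from $Z$ are comparable to $\kappa^k$. So
\[
|u_Q-u_{\hat Q}|^p\lesssim\kappa^{k(sp-d)}\int_{\hat Q}|\nabla u|^p\dist(\cdot,Z)^{p(1-s)} .
\]
Average over the $2^{dk}$ cubes, take $p$th roots and sum the geometric series in $k$. For Lipschitz $u$, this shows that $\int u\,d\sigma$ differs from the mean over the first gap by at most a multiple of the weighted gradient norm.

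\emph{Step 2. One block.} Inside the unit ball $B$, choose disjoint closed coordinate cubes $C_e$ of a common side $3r$, one for each edge. Cut each into three equal slabs perpendicular to the first axis. For each vertex $q$, choose a connected polyhedral open set $N_q\Subset B$, with the following properties. The closures $\overline N_q$ are disjoint. For $e=\{q,q'\}$, the sets $\overline N_q\cap C_e$ and $\overline N_{q'}\cap C_e$ are the two outer slabs, and no other $\overline N_{q''}$ meets $C_e$. This is possible because $d\ge3$ allows slabs to be joined by disjoint thin tubes.

Let $t,\eta>0$ be small, and define $\rho_e$ by $\rho_e^{p(1-s)}=tw_e$. Let $\Sigma$ be the union of:
\begin{itemize}
\item a small copy $Z_q$ of $Z$ well inside $N_q$, away from the cubes, for each terminal $q$;
\item the points of $\rho_e\mathbb Z^d$ in the middle slab of each $C_e$;
\item a finite $\eta$-net of the compact set $\overline B\setminus(\bigcup N_q\cup\bigcup\operatorname{int}C_e)$.
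\end{itemize}
For now, take $\delta=\dist(\cdot,\Sigma)$ and compute norms over $B$.

Let $J\phi$ be a Lipschitz function with compact support in $B$ that equals $\phi(q)$ on $N_q$ and is affine across each middle slab. We choose it linearly in $\phi$ and independently of $t$ and $\eta$. Since $\delta\lesssim\rho_e$ in the middle slab of $C_e$,
\begin{equation}\label{Jup}
[J\phi]^p\lesssim tr^{d-p}\E_n(\phi)+C_n\eta^{p(1-s)}\max|\phi|^p .
\end{equation}

Let $\mathsf Ru(q)$ be the mean of $u$ over a fixed ball in $N_q$ if $q$ is not a terminal. If $q$ is a terminal, let it be the mean over $Z_q$ for the natural measure.

For $e=\{q,q'\}$, take the cube of side $r/2$ centered in the left slab of $C_e$. Let $U_e$ consist of its points whose last $d-1$ coordinates are at distance at least $\rho_e/4$ from $\rho_e\mathbb Z^{d-1}$. For small $t$, this is at least half of the cube. Put $U_e'=U_e+(2r,0,\dots,0)$. On the segments joining $U_e$ to $U_e'$ parallel to the first axis, $\delta\ge\rho_e/4$. Integration along them gives
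\[
tw_er^{d-p}\Big|\fint_{U_e}u-\fint_{U_e'}u\Big|^p\lesssim\int_{C_e}|\nabla u|^p\omega .
\]
On compact subsets of $N_q\setminus Z_q$ (with $Z_q=\emptyset$ for other vertices), $\delta$ is bounded below independently of $t$ and $\eta$. By the Poincar\'e inequality and Step 1, the two means above differ from $\mathsf Ru(q)$ and $\mathsf Ru(q')$ by at most $C_n[u]$. Hence
\[
tr^{d-p}\E_n(\mathsf Ru)\lesssim(1+C_nt)[u]^p .
\]
Fix $t$ so that $C_nt\le1$. For $\phi$ of mean zero, $\max|\phi|^p\le C_n\E_n(\phi)$. So we can then fix $\eta$ small enough to absorb the last term of \eqref{Jup}.

\emph{Step 3. Assembly.} Scale the $n$th block by $r_n<2^{-n}/10$, center it at $(2^{-n},0,\dots,0)$, and call the image of $\Sigma$ under this map $\Sigma_n$. The scaling multiplies $[u]^p$ by $r_n^{d-sp}$ and $\|u\|_{L^p}^p$ by $r_n^d$. For $r_n$ small enough, the $L^p$ norm of $J\phi$ is therefore absorbed as well. Put
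\[
\Om=B_2(0)\setminus\Big(\{0\}\cup\bigcup_n\Sigma_n\Big).
\]
The removed set is compact and totally disconnected, so $\Om$ is a domain. On the $n$th block, $\delta=\dist(\cdot,\Sigma_n)$. Thus (1) and (3) hold with $\tau_n=tr^{d-p}r_n^{d-sp}$.

The map $\mathsf R$ is continuous on $H$ by Step 1, and its terminal values vanish on $C_c^\infty(\Om)$, hence on $\Ho$. Finally, the support of $J(v,0)$ meets $\Gamma$ in a finite set. At a point $\xi\in\Gamma$ we have $\omega\le|x-\xi|^{p-sp}$. As $sp\le d$, there are cutoff functions equal to $1$ near $\xi$ with arbitrarily small norm in $H$ (logarithmic ones when $sp=d$). Hence $J(v,0)\in\Ho$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{Bthm}]
Take the domain of Lemma \ref{realize}, and suppose that $\Pi$ is a bounded projection of $H$ onto $\Ho$. By (1) and (2), $\mathsf R(I-\Pi)J(v,f)$ has the form $(\Lambda f,f)$ with $\Lambda$ linear. By (3), $\Lambda$ satisfies the hypothesis of Lemma \ref{cube} with $A$ independent of $n$. This is impossible for $p\ne2$.

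Now let $p>2$. The following argument is modeled on the study of symmetric subspaces of $L^p$ in \cite{JMST}. Let $f=\sum_{i\in I}\varepsilon_ix_i$, with signs $\varepsilon_i$ and $|I|=k$. For any $v$, put $\hat v_i=2^{-n}\sum_xv(x)x_i$. Jensen's and Bessel's inequalities give
\[
2^{-n}\E_n(v,f)\gtrsim\sum_{i\in I}|\hat v_i|^p+\lambda^p\Big(\sum_{i\in I}|\hat v_i-\varepsilon_i|^2\Big)^{p/2}\gtrsim\min\{k,\lambda^pk^{p/2}\}.
\]
The choices $v=0$ and $v=f$ give the reverse bound for the minimum over $v$.

Suppose that $H/\Ho$ embeds isomorphically in an $L^p$ space. By Lemma \ref{realize}, the normalized images $e_i$ of $J(0,x_i)$ then satisfy
\[
\Big\|\sum_{i\in I}\varepsilon_ie_i\Big\|_p^p\approx\min\{k,\ n^{1/2-p/4}k^{p/2}\}.
\]
Let $\xi_i$ be independent symmetric random variables with values in $\{-1,0,1\}$, each nonzero with probability $n^{-1/2}$. For large $n$, at least $\sqrt n/2$ of them are nonzero with probability at least $1/2$. Hence $\mathbb E\|\sum\xi_ie_i\|_p^p\gtrsim\sqrt n$.

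On the other hand, apply Rosenthal's inequality \cite{Ros} pointwise, and then Khintchine's inequality:
\[
\mathbb E\Big\|\sum\xi_ie_i\Big\|_p^p\lesssim n^{-1/2}\sum\|e_i\|_p^p+n^{-p/4}\Big\|\Big(\sum e_i^2\Big)^{1/2}\Big\|_p^p\lesssim n^{1-p/4}.
\]
Since $p>2$, these bounds are incompatible for large $n$.
\end{proof}

\section{Conclusion}

On uniform domains, the trace space of $\W(\Om)$ is given by \eqref{norm} for all $0<s\le1$ and $1<p<\infty$, and \eqref{scheme} provides a lifting. For arbitrary bounded open sets, Theorem \ref{Bthm} gives the exact range in which a linear lifting always exists.

Some questions remain. The liftings obtained from Proposition \ref{select} are not constructive, and they do not give a closed formula such as \eqref{norm} on nonuniform domains. For $p<2$, our counterexample excludes a linear lifting but not such a formula. In the range where counterexamples exist, we do not characterize the individual domains that admit a linear lifting. Uniformity is sufficient, and so is the $A_p$ condition of Proposition \ref{Ap}.

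\end{document}
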